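\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\M}{\mathsf M}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\Uhg}{U_\hbar\g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\id}{\operatorname{id}}
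\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ups}{\Upsilon}

\begin{document}

\title[Quasi--Coxeter structures and reduction to rank one]
{Rigidity of quasi--Coxeter structures\\ by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toledano Laredo proved that the enveloping algebra of a complex, simple Lie algebra $\g$ carries, up to twisting, exactly one quasi--Coxeter quasitriangular quasibialgebra structure with prescribed local monodromies, $R$--matrices and $1$--jets, and that this structure is equivalent to that of the quantum group $\Uhg$. We give a short proof of both statements which involves no obstruction theory beyond Whitehead's lemmas. The generators of $\Uhg$ are read off the $R$--matrices of rank one. The other relations among them are then automatic, because a skew--primitive element whose weight is neither zero nor a root vanishes.
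\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\g$ be a complex, simple Lie algebra with Dynkin diagram $D$, and fix a non--degenerate, invariant bilinear form on $\g$. If $V$ is a finite--dimensional $\g$--module, the braid group of $\g$ acts on $V\fml$ in two ways: by the monodromy of the Casimir connection, and by the quantum Weyl group operators of $\Uhg$. De Concini and Toledano Laredo conjectured that these actions are equivalent, and the latter proved it. His proof has an analytic half \cite{TL3}, which embeds the monodromy in a richer structure on $U\g\fml$, and an algebraic half \cite{TL1}, which identifies any such structure with that of $\Uhg$. This paper is about the algebraic half.

The structure in question is that of a quasi--Coxeter quasitriangular quasibialgebra, which we shorten to \emph{quasi--Coxeter structure} and review in section \ref{se:qc}. It consists of local monodromies $S_i$, associators $\Phi_B$, $R$--matrices $R_B$, relative twists $J_{(B;i)}$ and De Concini--Procesi associators $\Ups_{\cG\cF}$. Here $B\subseteq D$ is connected, $i$ is a vertex, and $\cF,\cG$ are maximal nested sets. Call the structure \emph{standard} if the $J_{(B;i)}$ and $\Ups_{\cG\cF}$ are of weight zero and, in the notation of \S\ref{ss:notation},
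\begin{gather}
S_i=\widetilde s_i\exp(\hbar C_i/2),\qquad R_B=\exp(\hbar\Omega_B),\label{eq:standard}\\
\Alt_2J_{(B;i)}=\hbar(r_B-r_{B\sm i})\mod\hbar^2.\label{eq:jet}
\end{gather}

\begin{theorem}[Toledano Laredo]\label{th:main}\hfill
\begin{enumerate}
\item There is a standard structure on $U\g\fml$ which is equivalent to $\Uhg$, satisfies the braid relations, and has $\Phi_B=1\bmod\hbar^2$.
\item Every standard structure is equivalent to $\Uhg$.
\item Any two standard structures differ by a twist.
\end{enumerate}
\end{theorem}

The braid relations are not assumed in (ii) and (iii). Part (i) is the transfer theorem \cite[Thm.~8.3]{TL1}, and (i) and (iii) together are the rigidity theorem \cite[Thm.~9.1]{TL1}. Part (ii) is the consequence which is applied to the Casimir connection.

The proof in \cite{TL1} matches two structures one layer at a time. The $\Phi_B$ are matched by Drinfeld's uniqueness theorem for associators \cite{Dr3}, the relative twists by the main uniqueness result of \cite{TL2}, and the $\Ups_{\cG\cF}$ by a computation in Dynkin diagram cohomology. Its transfer theorem removes an obstruction by using the topology of the De Concini--Procesi associahedron. Appel and Toledano Laredo later simplified the proof of rigidity by eliminating Dynkin diagram cohomology \cite{ATL2}. They compute instead the Hochschild cohomology of universal algebras attached to certain PROPs, and obtain the transfer from a relative Etingof--Kazhdan quantisation \cite{ATL1}. Their results also cover symmetrisable Kac--Moody algebras, which ours do not.

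None of these tools is needed below. We use only Whitehead's lemma, the equality of $\g$ with the primitive elements of $U\g$, and the classical facts about $\Uhg$ listed in \S\ref{ss:facts}. The main point is to prove (ii) directly and to deduce (iii) from it. The steps are as follows.
\begin{enumerate}
\item[(a)] In rank one, evaluate one leg of the twisted $R$--matrix on $\IC^2$. The result is a triangular matrix whose entries give a generator $E_i$. Conjugation by $S_i$ then gives $F_i$.
\item[(b)] Conjugate these generators by the $\Ups_{\cG\cF}$, so that they all become skew--primitive for a single coproduct. The remaining relations of $\Uhg$ are then skew--primitive too, and their weights are neither zero nor roots. Their leading coefficients in $\hbar$ lie in $\g$, and so vanish.
\item[(c)] Two equivalences with $\Uhg$ differ by inner automorphisms, and the conjugating elements factorise into a twist.
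\item[(d)] For the transfer, define $\Ups_{\cG\cF}$ as a ratio $u_\cG u_\cF^{-1}$ from the outset, so that no obstruction arises.
\end{enumerate}

Several ingredients come from earlier work. The matrix in (a) is the $L$--operator of \cite{RTF}. Etingof and Kazhdan identify their quantisation of a Kac--Moody algebra with $\Uhg$ by producing skew--primitive generators \cite[\S3]{EK}, and exploiting the skew--primitivity of the Serre elements is familiar from the theory of pointed Hopf algebras \cite{AS}. The use of Whitehead's lemma in (d), and the square root argument in \S\ref{ss:one diagram}, are adapted from \cite[\S8]{TL1}. The symmetrisation of the $R$--matrix there is Drinfeld's \cite[\S3]{Dr3}. The elements from which $u_\cF$ is built play a role similar to the vertical joins of \cite{ATL1}.

\subsection*{Outline of the paper}
Section \ref{se:qc} recalls the definitions, and section \ref{se:Uhg} collects what we need about $\Uhg$. Parts (i), (ii) and (iii) of theorem \ref{th:main} are proved in sections \ref{se:transfer}, \ref{se:generators} and \ref{se:rigidity} respectively. Section \ref{se:generators} is independent of section \ref{se:transfer}.

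\section{Quasi--Coxeter structures on $U\g$}\label{se:qc}

This section restates the definitions of \cite[\S3, \S6]{TL1} for the algebra $U\g\fml$. The elements denoted there by $F_{(B;\alpha_i)}$ and $\Phi_{\cG\cF}$ are written $J_{(B;i)}$ and $\Ups_{\cG\cF}$ here.

\subsection{Notation}\label{ss:notation}

Let $\h\subset\g$ be a Cartan subalgebra, $\alpha_i$, $i\in D$, the simple roots, and $e_i,f_i,h_i$ the Chevalley generators. Set $a_{ij}=\alpha_j(h_i)$, $d_i=(\alpha_i,\alpha_i)/2$ and $\widetilde s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$. We identify subdiagrams of $D$ with their sets of vertices, and often write $i$ for $\{i\}$. For $B\subseteq D$, let $\g_B$ be generated by the $e_i,f_i$ with $i\in B$, and put
\[
C_B=\sum_a x_ax^a,\quad \Omega_B=\sum_a x_a\ot x^a,\quad
r_B=\sum_{\alpha}\frac{(\alpha,\alpha)}{4}(e_\alpha\ot f_\alpha-f_\alpha\ot e_\alpha).
\]
Here $\{x_a\},\{x^a\}$ are dual bases of $\g_B$, $\alpha$ runs over the positive roots of $\g_B$, and $[e_\alpha,f_\alpha]$ is the coroot of $\alpha$. We write $\Alt_2x=(x-x^{21})/2$.

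Let $A_B=U\g_B\fml$ and $A=A_D$, with the usual coproduct $\Delta$ and counit $\veps$. All maps are $\IC\fml$--linear, and tensor products are $\hbar$--adically completed. An element of $A_B^{\ot n}$ is \emph{invariant} if it commutes with the diagonal action of $\g_B$, and \emph{of weight zero} if it commutes with that of $\h$. The completion $\widehat A_B$ is the algebra of natural endomorphisms of the modules $V\fml$, with $V$ a finite--dimensional $\g_B$--module. Identities involving the $S_i$ are identities of operators on such modules and their tensor products. These separate the elements of $A_B^{\ot n}$.

A \emph{twist} is an invertible $J\in A^{\ot2}$ with $(\veps\ot\id)J=1=(\id\ot\veps)J$. The units of an enveloping algebra are scalars, so $J=1\bmod\hbar$. For $\Phi\in A^{\ot3}$, $R\in A^{\ot2}$ and an invertible $u\in A$, set
\begin{gather*}
\Phi_J=(1\ot J)\,(\id\ot\Delta)(J)\,\Phi\,(\Delta\ot\id)(J^{-1})\,(J^{-1}\ot1),\\
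\Delta_J=\Ad(J)\circ\Delta,\qquad R_J=J^{21}RJ^{-1},\qquad u*J=u^{\ot2}J\Delta(u)^{-1}.
\end{gather*}
If $u,J,\Phi,R$ lie in tensor powers of $A_B$ and $\Phi,R$ are invariant, then
\begin{equation}\label{eq:gauge}
\begin{gathered}
\Delta_{u*J}\circ\Ad(u)=\Ad(u)^{\ot2}\circ\Delta_J,\\
\Phi_{u*J}=\Ad(u)^{\ot3}(\Phi_J),\qquad R_{u*J}=\Ad(u)^{\ot2}(R_J).
\end{gathered}
\end{equation}
If $J'\in A_B^{\ot2}$ and $J$ commutes with $\Delta(A_B)$ then, for any $\Phi$,
\begin{equation}\label{eq:compose}
\Phi_{J'J}=(\Phi_J)_{J'}.
\end{equation}

We refer to \cite{Dr3} for the axioms of a quasitriangular quasibialgebra, and need only three facts about them. Twisting preserves them. The associator is invariant if the coproduct is $\Delta$. If the associator is $1$, they are the axioms of a quasitriangular bialgebra, whose coproduct $\Delta'$ and $R$--matrix satisfy
\begin{equation}\label{eq:qt}
\Delta'^{\op}=\Ad(R)\circ\Delta',\quad(\Delta'\ot\id)R=R_{13}R_{23},\quad(\id\ot\Delta')R=R_{13}R_{12}.
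\end{equation}

\subsection{Nested sets}

Two subdiagrams are \emph{orthogonal} if they are disjoint and no edge joins them. They are \emph{compatible} if they are orthogonal or one contains the other. A \emph{maximal nested set} on $B$ is a maximal family of pairwise compatible, non--empty, connected subdiagrams of $B$ \cite{DCP}. Let $\M(B)$ be the set of these. Each element of $\M(B)$ is a union of maximal nested sets on the components of $B$. A pair $(\cG,\cF)$ in $\M(B)$ is \emph{elementary} if $\cF$ and $\cG$ differ by one member.

\begin{lemma}\label{le:nested}\hfill
\begin{enumerate}
\item If $B$ is connected and $\cF\in\M(B)$, exactly one vertex $i\in B$ lies in no proper member of $\cF$, and $\cF\sm\{B\}\in\M(B\sm i)$. We call $i$ the \emph{marked vertex} of $B$. Every member of a maximal nested set has a marked vertex in the same way.
\item For an elementary pair $(\cG,\cF)$, there are a connected $X$ and distinct $i,j\in X$ such that
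\[
\cF=\cK\sqcup\{X_j,X\}\sqcup\cE,\qquad\cG=\cK\sqcup\{X_i,X\}\sqcup\cE.
\]
Here $X_j$ is the component of $X\sm i$ containing $j$, $X_i$ is the component of $X\sm j$ containing $i$, $\cK\in\M(X\sm\{i,j\})$, and each member of $\cE$ contains $X$ or is orthogonal to it. We call $(X;j,i)$ the \emph{type} of the pair.
\item Any $\cF,\cG\in\M(B)$ are joined by a sequence of elementary steps. If $\{k\}\in\cF\cap\cG$, every term can be chosen to contain $\{k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maximal proper members of $\cF$ are pairwise orthogonal, so they miss some $i\in B$. The components of $B\sm i$ are compatible with all members of $\cF$, and therefore belong to $\cF$. Both claims follow.

(ii) Let $X'$ be the member of $\cF\sm\cG$, and $X$ the smallest member of $\cF$ strictly containing it. Let $i,j$ be the marked vertices of $X,X'$ in $\cF$, so that $X'=X_j$. The members of $\cF\cap\cG$ strictly inside $X$ form some $\cK\in\M(X\sm\{i,j\})$. The marked vertex of $X$ in $\cG$ is thus $i$ or $j$. It is not $i$, since $X_j\notin\cG$. Hence it is $j$, and $X_i\in\cG\sm\cF$.

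(iii) An enumeration of $B$ defines a maximal nested set, made of the components of its initial segments. Every $\cF$ arises in this way, by listing the marked vertices with smaller members first. The list can start with $k$ if $\{k\}\in\cF$. Exchanging two adjacent entries changes one initial segment, and so at most one member.
\end{proof}

We use two conventions throughout. First, elements and homomorphisms attached to connected diagrams are extended to all diagrams by taking the product over components, the empty product being $1$. Second, given elements $x_{(X;i)}\in A_X^{\ot n}$, we write $x_\cF$ for the product of the $x_{(X;i)}$, where $X$ runs over $\cF$, $i$ is its marked vertex, and smaller members stand to the left. This is unambiguous, since factors with orthogonal $X$ commute. If $B$ is connected with marked vertex $i$, then $x_\cF=x_{\cF\sm\{B\}}\,x_{(B;i)}$.

\subsection{The axioms}

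\begin{definition}\label{de:qc}
A \emph{quasi--Coxeter structure} on $A$ consists of
\begin{itemize}
\item invertible elements $S_i\in\widehat A_i$, for $i\in D$;
\item quasitriangular quasibialgebras $(A_B,\Delta,\Phi_B,R_B)$, for connected $B$;
\item twists $J_{(B;i)}\in A_B^{\ot2}$ commuting with $\Delta(A_{B\sm i})$, for connected $B\ni i$;
\item invertible elements $\Ups_{\cG\cF}\in A$, for $\cF,\cG\in\M(D)$;
\end{itemize}
subject to the following axioms, where $\Delta_\cF=\Delta_{J_\cF}$.
\begin{enumerate}
\item[(Q1)] $\Ups_{\cH\cG}\Ups_{\cG\cF}=\Ups_{\cH\cF}$. If $(\cG,\cF)$ is elementary of type $(X;j,i)$, then $\Ups_{\cG\cF}$ depends only on that type, lies in $A_X$, and commutes with $A_{X\sm\{i,j\}}$.
\item[(Q2)] $(\Phi_B)_{J_{(B;i)}}=\Phi_{B\sm i}$.
\item[(Q3)] $J_\cG=\Ups_{\cG\cF}*J_\cF$.
\item[(Q4)] $\Delta_J(S_i)=((R_i)_J)^{21}\,(S_i\ot S_i)$, where $J=J_{(i;i)}$.
\end{enumerate}
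It satisfies the \emph{braid relations} if, whenever $i\neq j$, $\{i\}\in\cF$ and $\{j\}\in\cG$, the elements $\Ad(\Ups_{\cG\cF})S_i$ and $S_j$ satisfy the braid relation of the pair $i,j$.
\end{definition}

In \cite{TL1}, $\Ups_{\cG\cF}$ is given for elementary pairs only, subject to axioms called orientation, coherence, support and forgetfulness. By lemma \ref{le:nested}(iii), these amount to (Q1). Applying $\veps\ot\veps$ to (Q3) gives $\veps(\Ups_{\cG\cF})=1$, so $\Ups_{\cG\cF}=1\bmod\hbar$. By \eqref{eq:compose} and induction on $|B|$, axiom (Q2) is equivalent to
\begin{equation}\label{eq:kill}
(\Phi_B)_{J_\cF}=1\qquad\text{for all $B$ and $\cF\in\M(B)$}.
\end{equation}
In particular, $(A_B,\Delta_\cF,(R_B)_{J_\cF})$ is a quasitriangular bialgebra.

\subsection{Restriction to subdiagrams}\label{ss:restriction}

Let $\cF\in\M(B)$, and let $\cF\sqcup\cE$ be a maximal nested set on a diagram containing $B$. One exists on $D$, since an enumeration of $B$ extends to one of $D$. Each component of $B$ is orthogonal to, or strictly contained in, each member of $\cE$, and the marked vertices of the latter lie outside $B$. Thus $\cG\sqcup\cE$ is a maximal nested set for every $\cG\in\M(B)$. Moreover $J_{\cF\sqcup\cE}=J_\cF J_\cE$, where $J_\cE$ is independent of $\cF$ and commutes with $\Delta(A_B)$. It follows that
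\begin{equation}\label{eq:res Delta}
\Delta_{\cF\sqcup\cE}=\Delta_\cF\quad\text{on }A_B.
\end{equation}

Adding $\cE$ does not change the type of an elementary pair. By (Q1) and lemma \ref{le:nested}(iii), we may therefore define $\Ups_{\cG\cF}\in A_B$ for all $B$ and $\cF,\cG\in\M(B)$ so that
\begin{equation}\label{eq:res Ups}
\Ups_{\cG\sqcup\cE,\,\cF\sqcup\cE}=\Ups_{\cG\cF}
\end{equation}
for every such $\cE$. These elements are multiplicative over the components of $B$ and satisfy (Q1). Cancelling $J_\cE$ shows that they satisfy (Q3).

\subsection{Twisting}\label{ss:twisting}

A \emph{twist} $(a,T)$ of a quasi--Coxeter structure consists, for connected $B\ni i$, of invertible elements $a_{(B;i)}\in A_B$ of counit $1$ commuting with $A_{B\sm i}$, and of invariant twists $T_B\in A_B^{\ot2}$. It acts by
\begin{gather*}
S_i\mapsto\Ad(a_{(i;i)})S_i,\qquad
\Ups_{\cG\cF}\mapsto a_\cG\Ups_{\cG\cF}a_\cF^{-1},\qquad
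\Phi_B\mapsto(\Phi_B)_{T_B},\\
R_B\mapsto(R_B)_{T_B},\qquad
J_{(B;i)}\mapsto T_{B\sm i}\,(a_{(B;i)}*J_{(B;i)})\,T_B^{-1}.
\end{gather*}
By induction on $|B|$, the last rule is equivalent to
\begin{equation}\label{eq:twist J}
J_\cF\mapsto(a_\cF*J_\cF)\,T_B^{-1}\qquad\text{for all }\cF\in\M(B).
\end{equation}

\section{The quantum group}\label{se:Uhg}

We list here the results on $\Uhg$ which are used without proof, define equivalences, and prove two preliminary lemmas.

\subsection{}\label{ss:facts}

Set $q_i=e^{\hbar d_i}$. The algebra $\Uhg$ is topologically generated by $E_i,F_i,H_i$, $i\in D$. With $K_i=q_i^{H_i}$, its relations are
\begin{gather*}
[H_i,H_j]=0,\qquad[H_i,E_j]=a_{ij}E_j,\qquad[H_i,F_j]=-a_{ij}F_j,\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\end{gather*}
and the vanishing, for $i\ne j$, of the Serre elements
\[
\Sigma_{ij}^+=\sum_{s=0}^{1-a_{ij}}(-1)^s
\begin{bmatrix}1-a_{ij}\\ s\end{bmatrix}_{q_i}E_i^{1-a_{ij}-s}E_jE_i^s
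\]
and of their analogues $\Sigma^-_{ij}$ in the $F$'s. The $H_i$ are primitive for the coproduct $\Delta_\hbar$, and
\begin{equation}\label{eq:coproduct}
\Delta_\hbar E_i=E_i\ot1+K_i\ot E_i,\qquad\Delta_\hbar F_i=F_i\ot K_i^{-1}+1\ot F_i.
\end{equation}
The generators labelled by $B$ generate a subbialgebra $U_B$, which is the quantum group of $\g_B$.

Call an algebra homomorphism $\psi:U_B\to A_B$ \emph{admissible} if $\psi(H_i)=h_i$, and $\psi(E_i)=e_i$, $\psi(F_i)=f_i$ modulo $\hbar$. It is then an isomorphism, since it is one modulo $\hbar$. It also preserves weights and counits. We use the following classical facts.

\begin{enumerate}
\item[(U1)] Admissible isomorphisms exist \cite[Prop.~4.3]{Dr2}.
\item[(U2)] $U_B$ is quasitriangular, with an $R$--matrix $R_B^\hbar$ equal to $1+\hbar(\Omega_B-2r_B)$ modulo $\hbar^2$ \cite[\S13]{Dr1}. If $\psi$ is admissible and $c=\psi^{-1}(e^{\hbar C_B})$, the ribbon identity $(R^\hbar_B)^{21}R^\hbar_B=\Delta_\hbar(c)(c\ot c)^{-1}$ holds \cite[\S3, \S5]{Dr2}.
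\item[(U3)] Define the quantum Weyl group operator $S_i^\hbar$ on the $U_i$--module of highest weight $m$, with basis $v_k=F_i^kv_0/[k]_{q_i}!$, by
\[
S_i^\hbar v_k=(-q_i)^{m-k}q_i^{m^2/4}\,v_{m-k}.
\]
The $S^\hbar_i$ satisfy the braid relations, and $\Delta_\hbar(S_i^\hbar)=(R_i^\hbar)^{21}(S_i^\hbar\ot S_i^\hbar)$ \cite{KR,So,Lu}.\footnote{One has $S_i^\hbar=q_i^{H_i^2/4}T''_{i,1}$, where $T''_{i,1}$ is the operator of \cite[\S5.2]{Lu}. The statements for $T''_{i,1}$ are in \cite[\S39.4, Prop.~5.3.4]{Lu}. The Gaussian factor contributes equally to the two sides of a braid relation, and supplies the Cartan part of $R_i^\hbar$.}
\item[(U4)] Before the Serre relations are imposed, \eqref{eq:coproduct} gives
\[
\Delta_\hbar\Sigma_{ij}^+=\Sigma_{ij}^+\ot1+K\ot\Sigma_{ij}^+,\qquad
\Delta_\hbar\Sigma_{ij}^-=\Sigma_{ij}^-\ot K^{-1}+1\ot\Sigma_{ij}^-,
\]
where $K=K_i^{1-a_{ij}}K_j$ \cite[Lemma 4.10]{Ja}.
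\end{enumerate}

Since $\Delta(C_B)=C_B\ot1+1\ot C_B+2\Omega_B$, the ribbon identity has the following form. If $\psi$ is admissible, $\psi^{\ot2}\circ\Delta_\hbar=\Delta_J\circ\psi$ and $R=\psi^{\ot2}(R_B^\hbar)$, then
\begin{equation}\label{eq:ribbon}
R^{21}R=J\,e^{2\hbar\Omega_B}J^{-1}.
\end{equation}

\subsection{Equivalences}

\begin{definition}
An \emph{equivalence} of $\Uhg$ with a quasi--Coxeter structure is a family of admissible isomorphisms $\Psi_\cF:U_B\to A_B$, for connected $B$ and $\cF\in\M(B)$, such that
\begin{enumerate}
\item[(E1)] $\Psi_\cF=\Psi_{\cF\sm\{B\}}$ on $U_{B\sm i}$, where $i$ is the marked vertex of $B$;
\item[(E2)] $\Psi_\cG=\Ad(\Ups_{\cG\cF})\circ\Psi_\cF$;
\item[(E3)] $\Psi_\cF^{\ot2}\circ\Delta_\hbar=\Delta_\cF\circ\Psi_\cF$ and $\Psi_\cF^{\ot2}(R_B^\hbar)=(R_B)_{J_\cF}$;
\item[(E4)] $\Psi_\cF(S_i^\hbar)=S_i$ if $B=\{i\}$.
\end{enumerate}
\end{definition}

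By (E1), $\Psi_\cF$ restricts on $U_X$, for each $X\in\cF$, to the member of the family labelled by $\{X'\in\cF:X'\subseteq X\}$. The $\Psi_\cF$ with $B=D$ therefore form an isomorphism in the sense of \cite[\S6]{TL1}, where $\Uhg$ carries the $S_i^\hbar$, the $R_B^\hbar$, and trivial associators and relative twists.

\subsection{}

Let $\sigma_i=\Ad(\widetilde s_i)$, regarded as an automorphism of $A_i$. It is the involution which maps $e_i,f_i,h_i$ to $-f_i,-e_i,-h_i$. The formula in (U3) shows that $\Ad(S_i^\hbar)$ is the involution of $U_i$ given by
\begin{equation}\label{eq:Ad S}
E_i\mapsto-q_iF_i,\qquad F_i\mapsto-q_i^{-1}E_i,\qquad H_i\mapsto-H_i.
\end{equation}

\begin{lemma}\label{le:S}
If $\psi:U_i\to A_i$ is admissible and $\sigma_i\psi(E_i)=-q_i\psi(F_i)$, then $\psi(S_i^\hbar)=\widetilde s_i\exp(\hbar C_i/2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ad S}, both operators induce $\sigma_i$ on $A_i$. On the module of highest weight $m$, they therefore differ by a scalar $z$. Both reduce to $\widetilde s_i$ modulo $\hbar$, and both have square $(-1)^mq_i^{m(m+2)/2}$. Hence $z=1\bmod\hbar$ and $z^2=1$, so $z=1$.
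\end{proof}

\begin{lemma}\label{le:Whitehead}
Let $\psi:U_B\to A_B$ be admissible.
\begin{enumerate}
\item If $B'\subseteq B$ and $\psi':U_{B'}\to A_{B'}$ is admissible, then $\psi'=\Ad(u)\circ\psi$ on $U_{B'}$ for some $u\in1+\hbar A_B$ of weight zero and counit $1$.
\item $\psi^{\ot2}\circ\Delta_\hbar=\Delta_J\circ\psi$ for some twist $J\in A_B^{\ot2}$ of weight zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak s\subseteq\mathfrak a$ be semisimple Lie algebras, and consider two homomorphisms $U\mathfrak s\fml\to U\mathfrak a\fml$ which reduce to the inclusion. If they agree modulo $\hbar^n$, the coefficient of $\hbar^n$ in their difference is a $1$--cocycle on $\mathfrak s$ with values in the locally finite module $U\mathfrak a$. By Whitehead's lemma, conjugation by some $1+\hbar^nx$ removes it. The two homomorphisms are therefore conjugate under $1+\hbar U\mathfrak a\fml$.

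(i) Apply this to $\g_{B'}\subseteq\g_B$. Since $\psi,\psi'$ preserve weights, the equation $\psi'(y)u=u\psi(y)$ still holds when $u$ is replaced by its component of weight zero. Finally, divide $u$ by $\veps(u)$.

(ii) Apply it to the diagonal in $\g_B\oplus\g_B$. The resulting $J$ has weight zero, since the $H_i$ are primitive. By the counit axiom, $z=(\veps\ot\id)J$ and $z'=(\id\ot\veps)J$ are central. Then $\veps(z)\,J\,(z'\ot z)^{-1}$ is the required twist.
\end{proof}

\section{Transfer to $U\g$}\label{se:transfer}

We prove theorem \ref{th:main}(i). Each connected diagram is first treated separately. The results are then compared by lemma \ref{le:Whitehead}(i), with no compatibility imposed on the choices.

\subsection{A single diagram}\label{ss:one diagram}

\begin{proposition}\label{pr:single}
For every connected $B$, there are an admissible $\psi_B$ and a twist $J_B\in A_B^{\ot2}$ of weight zero such that
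\begin{equation}\label{eq:single}
\psi_B^{\ot2}\circ\Delta_\hbar=\Delta_{J_B}\circ\psi_B,\qquad
\psi_B^{\ot2}(R_B^\hbar)=(e^{\hbar\Omega_B})_{J_B},
\end{equation}
and such that the element $\Phi_B$ defined by $(\Phi_B)_{J_B}=1$ equals $1$ modulo $\hbar^2$. One may further require that $\psi_i(S_i^\hbar)=\widetilde s_i\exp(\hbar C_i/2)$.
\end{proposition}

\begin{proof}
Choose an admissible $\psi$. If $|B|\geq2$, set $\psi_B=\psi$. If $B=\{i\}$, let $\theta=\psi\circ\Ad(S_i^\hbar)\circ\psi^{-1}$ and $\gamma=\sigma_i\theta$. The automorphism $\gamma$ fixes $h_i$ and is the identity modulo $\hbar$. The same then holds for the automorphism $\gamma^{1/2}=\exp(\frac12\log\gamma)$. Since $\theta\gamma\theta=\gamma^{-1}$, we have $\gamma^{1/2}\theta\gamma^{-1/2}=\gamma\theta=\sigma_i$. Lemma \ref{le:S} thus applies to $\psi_i=\gamma^{1/2}\psi$.

Take $J$ as in lemma \ref{le:Whitehead}(ii), and define $R_0$ by $(R_0)_J=\psi_B^{\ot2}(R_B^\hbar)$. It is invariant because $\Delta$ is cocommutative, and $R_0^{21}R_0=e^{2\hbar\Omega_B}$ by \eqref{eq:ribbon}. Now $\Omega_B$ commutes with all invariant elements of $A_B^{\ot2}$, by the formula for $\Delta(C_B)$. Hence $G=R_0e^{-\hbar\Omega_B}$ is an invariant twist with $G^{21}=G^{-1}$. Replacing $J$ by $JG^{-1/2}$ preserves $\Delta_J$ and turns $R_0$ into $G^{-1/2}R_0G^{-1/2}=e^{\hbar\Omega_B}$. This gives \eqref{eq:single}.

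It follows that $(A_B,\Delta,\Phi_B,e^{\hbar\Omega_B})$ is the twist by $J^{-1}$ of a quasitriangular bialgebra. It is therefore a quasitriangular quasibialgebra, and $\Phi_B$ is invariant. Write $J=1+\hbar t\bmod\hbar^2$. By \eqref{eq:single} and (U2),
\begin{equation}\label{eq:jet B}
\Alt_2t=r_B.
\end{equation}
Modulo $\hbar^2$, we have $\Phi_B=1-\hbar\,\partial t$, where
\[
\partial t=1\ot t+(\id\ot\Delta)t-(\Delta\ot\id)t-t\ot1.
\]
The map $\partial$ is $\g_B$--equivariant and kills $r_B$. Let $s$ be the projection of the symmetric element $t-r_B$ onto the $\g_B$--invariants. Since $\partial t$ is invariant, $\partial s=\partial t$. The twist $1-\hbar s$ is symmetric and invariant, so $J_B=J(1-\hbar s)$ still satisfies \eqref{eq:single} and \eqref{eq:jet B}. Its associator is $1$ modulo $\hbar^2$.
\end{proof}

\subsection{Comparing diagrams}

For connected $B\ni i$, lemma \ref{le:Whitehead}(i) gives $u_{(B;i)}\in1+\hbar A_B$, of weight zero and counit $1$, such that
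\begin{equation}\label{eq:u}
\Ad(u_{(B;i)})\circ\psi_B=\psi_{B\sm i}\quad\text{on }U_{B\sm i}.
\end{equation}
We take $u_{(i;i)}=1$. Define $S_i,R_B$ by \eqref{eq:standard} and $\Phi_B$ by proposition \ref{pr:single}. For $\cF,\cG\in\M(B)$, set
\[
\Psi_\cF=\Ad(u_\cF)\circ\psi_B,\qquad
\Ups_{\cG\cF}=u_\cG u_\cF^{-1},\qquad
J_{(B;i)}=J_{B\sm i}^{-1}\,(u_{(B;i)}*J_B).
\]
Since $u_{\cF\sqcup\cE}=u_\cF u_\cE$, these $\Ups_{\cG\cF}$ satisfy \eqref{eq:res Ups}.

\begin{proposition}
These data form a standard structure satisfying the braid relations, and $\{\Psi_\cF\}$ is an equivalence of $\Uhg$ with it.
\end{proposition}

\begin{proof}
Properties (E2) and (E4) hold by construction, and (E1) follows from \eqref{eq:u}.

Let $u=u_{(B;i)}$. By \eqref{eq:gauge} and \eqref{eq:single}, $\Ad(u)\circ\psi_B$ carries $\Delta_\hbar$ to $\Delta_{u*J_B}$. By \eqref{eq:u}, the latter agrees with $\Delta_{J_{B\sm i}}$ on $A_{B\sm i}$. Thus $J_{(B;i)}$ commutes with $\Delta(A_{B\sm i})$. We claim that
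\begin{equation}\label{eq:JF}
J_\cF=u_\cF*J_B\qquad\text{for }\cF\in\M(B).
\end{equation}
It suffices to treat a connected $B$. Let $i$ be its marked vertex and $\cF'=\cF\sm\{B\}$. By induction on $|B|$,
\[
J_\cF=(u_{\cF'}*J_{B\sm i})\,J_{(B;i)}=u_{\cF'}*(J_{B\sm i}J_{(B;i)})=u_{\cF'}*(u*J_B),
\]
as claimed. Equation \eqref{eq:JF} gives (Q3). Together with \eqref{eq:gauge}, it also gives (E3) and \eqref{eq:kill}, and hence (Q2). Condition \eqref{eq:jet} follows from \eqref{eq:jet B}, because $u^{\ot2}\Delta(u)^{-1}$ is symmetric.

Transitivity in (Q1) is clear. For an elementary pair, written as in lemma \ref{le:nested}(ii), we have $u_\cF=u_\cK\,x\,u_\cE$ and $u_\cG=u_\cK\,y\,u_\cE$, where
\[
x=u_{(X_j;j)}u_{(X;i)},\qquad y=u_{(X_i;i)}u_{(X;j)}.
\]
By \eqref{eq:u}, both $\Ad(x)\circ\psi_X$ and $\Ad(y)\circ\psi_X$ restrict to $\psi_{X\sm\{i,j\}}$. So $yx^{-1}\in A_X$ commutes with $A_{X\sm\{i,j\}}$, which contains $u_\cK$. Hence $\Ups_{\cG\cF}=yx^{-1}$, and this depends only on the type of the pair.

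Finally, (Q4) is the image under $\psi_i$ of the coproduct identity in (U3). If $\{i\}\in\cF$ and $\{j\}\in\cG$, then $\Ad(\Ups_{\cG\cF})S_i=\Psi_\cG(S_i^\hbar)$ and $S_j=\Psi_\cG(S_j^\hbar)$. The braid relations therefore follow from (U3) as well.
\end{proof}

\section{Quantum Chevalley generators}\label{se:generators}

Fix a standard structure. In this section we construct an equivalence of $\Uhg$ with it, which proves theorem \ref{th:main}(ii).

\subsection{Skew--primitive elements}

Let $J\in A_B^{\ot2}$ be a twist. Call $x\in A_B$ \emph{skew--primitive} for $\Delta_J$ if $\Delta_J(x)=x\ot k+k'\ot x$ for some $k,k'\in1+\hbar A_B$. The \emph{leading coefficient} of a non--zero power series in $\hbar$ is its first non--zero coefficient.

\begin{lemma}\label{le:skew}
The leading coefficient of a non--zero skew--primitive element lies in $\g_B$. Consequently, a skew--primitive $x$ vanishes if either
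\begin{enumerate}
\item it has a weight which is neither zero nor a root, or
\item $B=\{i\}$, $x$ has weight zero, and $x$ kills a non--zero weight vector of the two--dimensional module.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $J$, $k$ and $k'$ equal $1$ modulo $\hbar$, the leading coefficient is primitive in $U\g_B$, and so lies in $\g_B$. This gives (i). In case (ii) it would be a non--zero multiple of $h_i$, which kills no such vector.
\end{proof}

\subsection{Rank one}

\begin{proposition}\label{pr:rank one}
For each $i\in D$, there is an admissible $\psi_i:U_i\to A_i$ such that $\psi_i^{\ot2}\circ\Delta_\hbar=\Delta_{J_{(i;i)}}\circ\psi_i$ and $\psi_i(S_i^\hbar)=S_i$.
\end{proposition}

\begin{proof}
We drop the index $i$, and write $J=J_{(i;i)}$, $\Delta'=\Delta_J$ and $R=(e^{\hbar\Omega})_J$. By \eqref{eq:kill}, $\Delta'$ and $R$ satisfy \eqref{eq:qt}. Since $J$ has weight zero, so does $R$, and $h$ is primitive for $\Delta'$. By \eqref{eq:jet},
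\begin{equation}\label{eq:R jet}
R=1+\hbar d\,(\tfrac12h\ot h+2f\ot e)\mod\hbar^2.
\end{equation}
Let $\rho$ be the two--dimensional representation, with basis $v_+$, $v_-=fv_+$, and write
\[
(\rho\ot\id)(R)=\begin{pmatrix}k_+&y\\x&k_-\end{pmatrix}.
\]
The entries $k_\pm,x,y\in A_i$ have weights $0,\alpha,-\alpha$ respectively. Modulo $\hbar^2$, we have $k_\pm=1\pm\hbar dh/2$ and $x=2\hbar de$. The identity $(\id\ot\Delta')R=R_{13}R_{12}$ reads
\begin{equation}\label{eq:L}
\begin{aligned}
\Delta'(k_+)&=k_+\ot k_++x\ot y,\qquad&\Delta'(y)&=y\ot k_++k_-\ot y,\\
\Delta'(k_-)&=k_-\ot k_-+y\ot x,&\Delta'(x)&=x\ot k_-+k_+\ot x.
\end{aligned}
\end{equation}

\emph{The entry $y$ vanishes.} Otherwise, lemma \ref{le:skew} gives $y=c\hbar^nf\bmod\hbar^{n+1}$, with $c\neq0$. We compute $\Delta'^{\op}(y)-\Delta'(y)$ modulo $\hbar^{n+2}$ in two ways. By \eqref{eq:L}, it equals
\[
(k_+-k_-)\ot y-y\ot(k_+-k_-)=cd\,\hbar^{n+1}(h\ot f-f\ot h).
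\]
By \eqref{eq:R jet} and $\Delta'^{\op}=\Ad(R)\circ\Delta'$, it equals
\[
cd\,\hbar^{n+1}\,[\tfrac12h\ot h+2f\ot e,\Delta(f)]=cd\,\hbar^{n+1}(f\ot h-h\ot f).
\]
This forces $c=0$, a contradiction.

\emph{The diagonal entries are $k_\pm=q^{\pm h/2}$.} They are now group--like, so $k_\pm-q^{\pm h/2}$ is skew--primitive of weight zero. The elements $J$ and $J^{21}$ act on $v_\pm\ot v_\pm$ by the same scalar. Hence $R$ acts on this vector as $e^{\hbar\Omega}$ does, that is by $q^{1/2}$. Thus $k_\pm-q^{\pm h/2}$ kills $v_\pm$, and vanishes by lemma \ref{le:skew}(ii).

\emph{The generators.} Set
\[
K=q^h,\qquad E=\frac{xk_+}{2\hbar d},\qquad F=-q^{-1}\sigma(E).
\]
Then $E,F$ have weights $\alpha,-\alpha$, and reduce to $e,f$ modulo $\hbar$. By \eqref{eq:L}, $\Delta'(E)=E\ot1+K\ot E$. Since $\Ad(S)=\sigma$, axiom (Q4) gives $\Delta'\circ\sigma=\Ad(R^{21})\circ\sigma^{\ot2}\circ\Delta'$. On the other hand $\Delta'=\Ad(R^{21})\circ\Delta'^{\op}$, by \eqref{eq:qt}. Hence $\Delta'^{\op}\circ\sigma=\sigma^{\ot2}\circ\Delta'$, and so $\Delta'(F)=F\ot K^{-1}+1\ot F$.

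\emph{The commutator.} These formulae show that both $Z=[E,F]$ and $Z_0=(K-K^{-1})/(q-q^{-1})$ satisfy $\Delta'(z)=z\ot K^{-1}+K\ot z$. We have $Z_0v_+=v_+$, and $Zv_+=\lambda v_+$ for some $\lambda\in1+\hbar\IC\fml$. Lemma \ref{le:skew}(ii) gives $Z=\lambda Z_0$. Multiply both $E$ and $F$ by $\lambda^{-1/2}$. Then $E,F,h$ satisfy the relations of $U_i$, and define an admissible $\psi_i$ which intertwines the coproducts. Since $\sigma(E)=-qF$, lemma \ref{le:S} gives $\psi_i(S_i^\hbar)=S_i$.
\end{proof}

\subsection{Higher rank}

Let $B$ be connected, $\cF\in\M(B)$ and $k\in B$. Choose $\cG\in\M(B)$ containing $\{k\}$, and set
\begin{equation}\label{eq:generators}
E_k^\cF=\Ad(\Ups_{\cF\cG})\,\psi_k(E_k),\qquad F_k^\cF=\Ad(\Ups_{\cF\cG})\,\psi_k(F_k).
\end{equation}
These elements do not depend on $\cG$. Indeed, by lemma \ref{le:nested}(iii), any two choices are joined by elementary steps in which $\{k\}$ is a common member. For such a step, of type $(X;j,i)$, the vertex $k$ lies in $X\sm\{i,j\}$ or is orthogonal to $X$. In both cases the corresponding associator commutes with $A_k$, by (Q1).

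\begin{proposition}\label{pr:higher}
The assignment $E_k\mapsto E_k^\cF$, $F_k\mapsto F_k^\cF$, $H_k\mapsto h_k$ extends to an admissible $\Psi_\cF:U_B\to A_B$. The family $\{\Psi_\cF\}$ is an equivalence.
\end{proposition}

\begin{proof}
The element $\Ups_{\cF\cG}$ has weight zero and equals $1$ modulo $\hbar$. So $E_k^\cF,F_k^\cF$ have weights $\alpha_k,-\alpha_k$, reduce to $e_k,f_k$, and have the required commutator with each other. By \eqref{eq:res Delta}, $\Delta_\cG$ restricts to $\Delta_{J_{(k;k)}}$ on $A_k$. By (Q3) and \eqref{eq:gauge}, $\Ad(\Ups_{\cF\cG})$ carries $\Delta_\cG$ to $\Delta_\cF$. Writing $K_k=q_k^{h_k}$, we therefore have, for every $k\in B$,
\[
\Delta_\cF(E_k^\cF)=E_k^\cF\ot1+K_k\ot E_k^\cF,\qquad
\Delta_\cF(F_k^\cF)=F_k^\cF\ot K_k^{-1}+1\ot F_k^\cF.
\]
Moreover the $h_k$ are primitive for $\Delta_\cF$, since $J_\cF$ has weight zero.

Let $i\neq j$ and $Z=[E_i^\cF,F_j^\cF]$. The cross terms in $\Delta_\cF(Z)$ cancel because $d_ia_{ij}=d_ja_{ji}$, which leaves
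\[
\Delta_\cF(Z)=Z\ot K_j^{-1}+K_i\ot Z.
\]
The weight $\alpha_i-\alpha_j$ of $Z$ is neither zero nor a root, so $Z=0$ by lemma \ref{le:skew}(i). By (U4), the Serre elements in the $E_k^\cF$ and in the $F_k^\cF$ are skew--primitive too. Their weights $\pm((1-a_{ij})\alpha_i+\alpha_j)$ are neither zero nor roots, so they also vanish. Thus $\Psi_\cF$ exists, is admissible, and intertwines $\Delta_\hbar$ with $\Delta_\cF$.

Property (E2) follows from \eqref{eq:generators} and transitivity, and (E4) from proposition \ref{pr:rank one}. For (E1), let $X\in\cF$ and $k\in X$. Write $\cF=\cF'\sqcup\cE$ with $\cF'\in\M(X)$, and take $\cG=\cG'\sqcup\cE$ in \eqref{eq:generators}, with $\{k\}\in\cG'\in\M(X)$. Then \eqref{eq:res Ups} gives $E_k^\cF=E_k^{\cF'}$ and $F_k^\cF=F_k^{\cF'}$.

It remains to compare $R=\Psi_\cF^{\ot2}(R_B^\hbar)$ with $R'=(e^{\hbar\Omega_B})_{J_\cF}$. Both equal $1$ modulo $\hbar$ and satisfy \eqref{eq:qt} for $\Delta_\cF$. Suppose that $R'-R\ne0$, and let $w$ be its leading coefficient. The last two identities in \eqref{eq:qt} show that $w$ is primitive in each leg, so $w\in\g_B\ot\g_B$. The first shows that $R^{-1}R'$ commutes with $\Delta_\cF(A_B)$, so $w$ is invariant. Finally, $R^{21}R=R'^{21}R'$ by \eqref{eq:ribbon}, so $w+w^{21}=0$. Since $\bigwedge^2\g_B$ has no non--zero invariants, this is a contradiction, and (E3) holds.
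\end{proof}

\begin{remark}
Condition \eqref{eq:jet} was used only for $|B|=1$. It then holds for all $B$, since (E3) and (U2) give $\Alt_2J_\cF=\hbar r_B\bmod\hbar^2$. The braid relations are likewise a consequence of the other conditions, by (U3).
\end{remark}

\section{Rigidity of $U\g$}\label{se:rigidity}

\subsection{}

In view of proposition \ref{pr:higher}, theorem \ref{th:main}(iii) is a consequence of the following.

\begin{proposition}
If two quasi--Coxeter structures $\cQ,\cQ'$ are equivalent to $\Uhg$, then $\cQ'$ is a twist of $\cQ$.
\end{proposition}

\begin{proof}
Let $\{\Psi_\cF\},\{\Psi'_\cF\}$ be the equivalences. For each connected $B$, fix $\cF_0\in\M(B)$. By lemma \ref{le:Whitehead}(i), there is $b\in1+\hbar A_B$ of counit $1$ with $\Psi'_{\cF_0}=\Ad(b)\circ\Psi_{\cF_0}$. Set $b_\cF=\Ups'_{\cF\cF_0}\,b\,\Ups_{\cF_0\cF}$. By (E2) and transitivity,
\begin{equation}\label{eq:b}
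\Psi'_\cF=\Ad(b_\cF)\circ\Psi_\cF,\qquad\Ups'_{\cG\cF}=b_\cG\Ups_{\cG\cF}b_\cF^{-1}.
\end{equation}
Taking products over components, \eqref{eq:b} holds for disconnected diagrams too.

\emph{The elements $a_{(B;i)}$.} Let $B$ be connected, and let $\cF\in\M(B)$ have marked vertex $i$. Set
\[
a_{(B;i)}=b_{\cF\sm\{B\}}^{-1}\,b_\cF.
\]
By (E1) and \eqref{eq:b}, $\Ad(b_\cF)$ and $\Ad(b_{\cF\sm\{B\}})$ agree on $A_{B\sm i}$. So $a_{(B;i)}$ commutes with $A_{B\sm i}$. Suppose that $\cG\in\M(B)$ also has marked vertex $i$. By \eqref{eq:res Ups}, $\Ups_{\cG\cF}$ and $\Ups'_{\cG\cF}$ lie in $A_{B\sm i}$, and do not change when $B$ is removed from $\cF$ and $\cG$. Hence \eqref{eq:b} gives
\[
b_{\cG\sm\{B\}}^{-1}\,b_\cG=\Ups_{\cG\cF}\,a_{(B;i)}\,\Ups_{\cG\cF}^{-1}=a_{(B;i)}.
\]
Thus $a_{(B;i)}$ is independent of $\cF$, and $b_\cF=a_\cF$ by induction on $|B|$.

\emph{The twists $T_B$.} For $\cF\in\M(B)$, set
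\[
T_B=(J'_\cF)^{-1}\,(a_\cF*J_\cF).
\]
By (E3), \eqref{eq:gauge} and \eqref{eq:b}, $\Psi'_\cF$ carries $\Delta_\hbar$ both to $\Delta_{J'_\cF}$ and to $\Delta_{a_\cF*J_\cF}$. So $T_B$ is an invariant twist. By (Q3) and \eqref{eq:b}, replacing $\cF$ by $\cG$ applies the operation $\Ups'_{\cG\cF}*(-)$ to both $J'_\cF$ and $a_\cF*J_\cF$. This conjugates $T_B$ by $\Delta(\Ups'_{\cG\cF})$, and so leaves it unchanged.

\emph{The twist $(a,T)$ takes $\cQ$ to $\cQ'$.} It takes $\Ups_{\cG\cF}$ to $\Ups'_{\cG\cF}$ by \eqref{eq:b}, and $S_i$ to $S'_i$ by \eqref{eq:b} and (E4). It takes $J_{(B;i)}$ to $J'_{(B;i)}$ by \eqref{eq:twist J}. Since $J'_\cF T_B=a_\cF*J_\cF$, equations \eqref{eq:gauge}, \eqref{eq:compose}, \eqref{eq:kill} and (E3) give
\begin{align*}
((\Phi_B)_{T_B})_{J'_\cF}&=\Ad(a_\cF)^{\ot3}\big((\Phi_B)_{J_\cF}\big)=1=(\Phi'_B)_{J'_\cF},\\
((R_B)_{T_B})_{J'_\cF}&=\Ad(a_\cF)^{\ot2}\big(\Psi_\cF^{\ot2}(R_B^\hbar)\big)=(R'_B)_{J'_\cF}.
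\end{align*}
Therefore $(\Phi_B)_{T_B}=\Phi'_B$ and $(R_B)_{T_B}=R'_B$.
\end{proof}

This completes the proof of theorem \ref{th:main}.

\subsection{Braid group representations}

Given a standard structure and $\cF\in\M(D)$, let $\pi_\cF$ map the $i$th generator of the braid group to $\Ad(\Ups_{\cF\cG})S_i$, where $\{i\}\in\cG$. By (E1), (E2) and (E4), this operator is $\Psi_\cF(S_i^\hbar)$. We obtain the following.

\begin{corollary}
Let $V$ be a finite--dimensional $\g$--module. For any standard structure, $\pi_\cF$ defines an action of the braid group on $V\fml$. It is the quantum Weyl group action on the deformation of $V$ obtained by pulling $V\fml$ back along $\Psi_\cF$.
\end{corollary}

The main construction of \cite{TL3}, which we do not reprove, gives a standard structure for which $\pi_\cF$ is the monodromy of the Casimir connection. The corollary, applied to that structure, is the monodromy theorem recalled in the introduction.

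\end{document}
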